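# The C\*-algebra of an ax+b-semigroup determines the class group but not the number field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a congruence monoid in the ring of integers $R$ of a number field. We prove, with no Galois hypotheses, that $C^*_\lambda(R\rtimes M)$ determines the generalized class group of $M$, together with the norm and class of every prime not dividing the modulus. We also exhibit two non-isomorphic fields of degree seven whose full $ax+b$-semigroups have isomorphic C\*-algebras.

## 1. Introduction

Let $K$ be a number field of degree $n$ with ring of integers $R$. Let $\mathfrak m=\mathfrak m_\infty\mathfrak m_0$ be a modulus and $\Gamma\le (R/\mathfrak m)^*$. The congruence monoid $M=R_{\mathfrak m,\Gamma}$ consists of the nonzero elements of $R$ prime to $\mathfrak m_0$ with residue in $\Gamma$. Put
$$A=C^*_\lambda(R\rtimes M).$$
Let $P$ be the set of nonzero prime ideals not dividing $\mathfrak m_0$, and $\mathcal I$ the group they generate. Put $G=M^{-1}M$ and $C=\mathcal I/\{aR:a\in G\}$. Let $\mathbb K$ be the class field with $\mathrm{Gal}(\mathbb K/K)=C$. The trivial modulus gives $M=R^\times=R\setminus\{0\}$ and the usual class group. Primed letters refer to a second set of data.

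**Previous results.** Extending work of Li [Li1], Bruce and Li [BL1, Theorem 5.5] proved that $A\cong A'$ has the following consequences.

- $K,K'$ are arithmetically equivalent, and $\mathbb K,\mathbb K'$ are Kronecker equivalent.
- If both class fields are Galois over $\mathbb Q$, then $|C|=|C'|$.
- If moreover $K$ or $K'$ is Galois, then $C\cong C'$ and the fields and class fields coincide.

To my knowledge this is the strongest previous result that uses $A$ alone. With its Cartan subalgebra, $A$ determines $C$ [Li2, BL1] and even $K$ [BL2]. With its time evolution, it gives partial zeta functions as partition functions [BLT]. Two related algebras determine $K$ without extra structure: the Bost–Connes algebra [KT] and $C_0(\mathbb A_{K,f})\rtimes K^*$ [BT].

These results leave open whether $A$ determines $C$, and whether it determines $K$. We answer both questions.

**Theorem A.** *Suppose $A$ and $A'$ are stably isomorphic. Then there are a bijection $\varphi:P\to P'$ and a group isomorphism $\Phi:C\to C'$ such that*
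$$N(\varphi(p))=N(p),\qquad [\varphi(p)]=\Phi([p])\qquad\text{for every }p\in P.$$
*The bijection $\varphi$ is the one induced on minimal nonzero primitive ideals.*

**Corollary.** *Suppose $A$ and $A'$ are stably isomorphic.*

1. *The classes $c$ and $\Phi(c)$ have the same partial zeta function, for every $c\in C$.*
2. *For every $H\le C$, the fields $\mathbb K^H$ and $\mathbb K'^{\Phi(H)}$ are arithmetically equivalent. In particular $\mathbb K$ and $\mathbb K'$ are, and they are isomorphic if either is Galois over $\mathbb Q$.*
3. *If $K=\mathbb Q$, then $\pm M=\pm M'$.*
4. *There is a cyclic cubic extension of $K$, depending only on $K$, such that $K\cong K'$ whenever $\mathbb K$ contains it.*

Part 3 removes the exceptional case in [BL1, Theorem 5.9]. In general, arithmetic equivalence in part 2 cannot be improved to isomorphism.

**Theorem B.** *Let $K=\mathbb Q(\theta)$ and $K'=\mathbb Q(\eta)$, where $\theta$ and $\eta$ are roots of*
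$$f=X^7-X^6-3X^5+X^4+4X^3-X^2-X+1,$$
$$g=X^7-2X^6-X^5+4X^4-3X^2-X+1,$$
*respectively. Then $K\not\cong K'$, but*
$$C^*_\lambda(R\rtimes R^\times)\cong C^*_\lambda(R'\rtimes R'^\times).$$

Thus the Cartan subalgebra cannot be omitted from the rigidity theorem of [BL2]. Arithmetically equivalent fields can have different class numbers [dSP]. So isomorphism of the full $ax+b$-semigroup C\*-algebras is strictly stronger than arithmetic equivalence, and strictly weaker than isomorphism of fields.

## 2. The K-theory of the ideals

Put $U=M^*$, let $\mu$ be its torsion subgroup, and put $\mathcal G=(M^{-1}R)\rtimes G$. We recall the model of $A$ from [Br, §§5, 7].

For $p\in P$, let $\Omega_p$ be the set of closed balls in $K_p$, including points. Let $\mathcal V_p$ be the subset of balls of positive radius. Each $v\in\mathcal V_p$ has $N(p)$ maximal proper subballs, called its *children*. The algebra $C_0(\Omega_p)$ is generated by the indicator functions of the sets $v^\downarrow=\{\omega:\omega\subseteq v\}$, and
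$$\delta_v=1_{v^\downarrow}-\sum_{w\text{ child of }v}1_{w^\downarrow}.\tag{1}$$
Let $\Omega$ be the restricted product of the $\Omega_p$ with respect to the $R_p^\downarrow$. Then $A$ is the full corner of $C_0(\Omega)\rtimes\mathcal G$ defined by $\prod_pR_p^\downarrow$.

The space $\operatorname{Prim}A$ is the power set $2^P$, ordered by inclusion. Its basic open sets are $\{T:T\cap F=\emptyset\}$ for finite $F\subset P$. The corresponding ideal $I_F$ is the corner of $C_0(\Omega_F)\rtimes\mathcal G$, where
$$\Omega_F=\{\omega:\omega_p\in\mathcal V_p\text{ for all }p\in F\}.$$
The ideals $I_p=I_{\{p\}}$ are the minimal nonzero primitive ideals, and $I_F=\bigcap_{p\in F}I_p$. Since $\mathcal G$ is amenable, all ideals of $A$ are nuclear and satisfy the UCT [Tu].

Let $\mathcal V$ be the discrete set of families $(v_p)\in\prod\mathcal V_p$ with $v_p=R_p$ for almost all $p$. Equivalently, it is the set of cosets $b+\mathfrak a$ with $b\in M^{-1}R$ and $\mathfrak a\in\mathcal I$. Choosing an ideal $\mathfrak a_c$ in each class gives
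$$V:=K_*(C_0(\mathcal V)\rtimes\mathcal G)=\bigoplus_{c\in C}K_*(C^*(\mathfrak a_c\rtimes U)).$$
Let $\beta_p$ be the endomorphism of $C_0(\mathcal V_p)$ sending $\delta_v$ to the sum of the $\delta_w$ over the children of $v$. The $\beta_p$ induce commuting operators $T_p$ on $V$. On each summand, $T_p$ is restriction from $\mathfrak a\rtimes U$ to $p\mathfrak a\rtimes U$.

For a subgroup $H$ of a countable group $H'$, we have
$$KK^{H'}(C_0(H'/H),D)=KK^H(\mathbb C,D).\tag{2}$$
So an equivariant family of projections in $D$, indexed by a discrete set $\mathcal X$, defines an equivariant KK-class from $C_0(\mathcal X)$ to $D$. This construction is additive for orthogonal sums.

**Lemma 1.** *There are isomorphisms $K_*(I_F)\cong V$ under which the inclusion $I_{F\cup\{p\}}\subset I_F$, for $p\notin F$, induces $1-T_p$.*

*Proof.* For $v\in\mathcal V$ put $E_v^F=\prod_{p\in F}\{v_p\}\times\prod_{p\notin F}v_p^\downarrow$. These sets define a class $\kappa_F\in KK^{\mathcal G}(C_0(\mathcal V),C_0(\Omega_F))$.

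They are closed under nonempty intersections and generate the ring of compact open subsets of $\Omega_F$. None is a union of smaller ones, since no smaller one contains $v$. For such a family and an amenable group, the theorem of Cuntz, Echterhoff and Li [CEL, §3] says that $\kappa_F$ induces an isomorphism on the K-theory of crossed products. The formula for the inclusion follows from (1). ∎

Let $L$ be the even part of $V$ modulo torsion. The operator $N(p)[p]$ in the next lemma appears in [Li2, BL1], where the Cartan subalgebra is used to locate it. We will locate it by its rate of growth.

**Lemma 2.** *The group $L$ is finitely generated. For some $d\ge1$ there is a surjection $\varepsilon:L\to\mathbb Z[C]^d$ such that, for any fixed norm on $L\otimes\mathbb R$,*
$$\varepsilon T_p=N(p)[p]\,\varepsilon,\qquad \|T_p\|=O(N(p)),\qquad \|T_p|_{\ker\varepsilon}\|=O(N(p)^{1-1/n}).$$

*Proof.* Write $U=\mu\times\mathbb Z^r$, and form the compact $\mu$-manifold $X_{\mathfrak a}=(\widehat{\mathfrak a}\times\mathbb R^r)/\mathbb Z^r$. The Green–Julg and Connes–Thom isomorphisms give
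$$K_*(C^*(\mathfrak a\rtimes U))\cong K_\mu^{*+r}(X_{\mathfrak a}),$$
which is finitely generated.

Choose $x\in G$ with $x\mathfrak a_{c[p]}=p\mathfrak a_c$. By naturality, $T_p$ on the $c$-th summand is the direct image along the $N(p)$-sheeted covering
$$q:X_{\mathfrak a_c}\to X_{\mathfrak a_{c[p]}}$$
dual to multiplication by $x$. By Dirichlet's unit theorem, we may multiply $x$ by an element of $U$ so that all its archimedean absolute values are comparable to $N(p)^{1/n}$, uniformly in $p$.

The equivariant Chern character [BC] is an isomorphism
$$K_\mu^*(X)\otimes\mathbb C\cong\bigoplus_{\zeta\in\mu}H^*(X^\zeta;\mathbb C)^\mu.$$
It commutes with direct images along finite equivariant coverings.

For $\zeta\ne1$, the space $X_{\mathfrak a}^\zeta$ is the mapping torus of the finite set $\widehat{\mathfrak a}^{\,\zeta}$. Only finitely many maps between these finite sets exist, so $T_p$ is bounded on these summands.

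For $\zeta=1$, note that $\mathbb Z^r$ acts semisimply on $H^*(\widehat{\mathfrak a};\mathbb C)=\Lambda^*(K\otimes\mathbb C)$, and that nontrivial characters of $\mathbb Z^r$ have no cohomology. Hence forms with constant coefficients give
$$H^*(X_{\mathfrak a};\mathbb C)=\bigoplus_{j=0}^nH^*(\mathbb R^r/\mathbb Z^r;\mathbb C)\otimes\big(\Lambda^j(K\otimes\mathbb C)\big)^{\mathbb Z^r}.$$
On the $j$-th summand $q^*=1\otimes\Lambda^j(x)$. Since $q_*q^*=N(p)$, we get
$$T_p=N(p)\otimes\Lambda^j(x^{-1}),\tag{3}$$
which has norm $O(N(p)^{1-j/n})$.

Define $\varepsilon$ on each summand by forgetting $\mu$ and restricting to the zero section. This surjects onto $K^r(\mathbb R^r/\mathbb Z^r)\cong\mathbb Z^d$. In cohomology it is the projection onto the part with $\zeta=1$ and $j=0$. All the assertions follow. ∎

## 3. Proof of Theorem A

A stable isomorphism matches the minimal nonzero primitive ideals, which defines $\varphi$. Use it to identify $P$ with $P'$ and $L$ with $L'$. Write $N_p,c_p$ and $N_p',c_p'$ for the two norms and classes of $p$. By Lemma 1, the image of $K_0(I_F)$ in $L$ is
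$$L_F=\prod_{p\in F}(1-T_p)L=\prod_{p\in F}(1-T'_p)L.$$

Fix $p_0\in P$. Among finite sets $F$ not containing $p_0$, choose one for which $L_F$ has minimal rank. Put $H=L_F$, and for $p\notin F$ put
$$H_p=(1-T_p)H=(1-T'_p)H.$$
By minimality, $1-T_p$ and $1-T'_p$ are injective on $H$ for $p\notin F\cup\{p_0\}$.

**Step 1: $H\cap\ker\varepsilon=H\cap\ker\varepsilon'$.** The group $H_p$ is generated by vectors of length $O(N_p)$. At least one generator $h$ has $\varepsilon'(h)\ne0$, because every $1-N_q'c_q'$ is injective. The vector $\varepsilon'(h)$ lies in $(1-N'_pc'_p)\mathbb Z[C']^{d'}$, whose nonzero vectors have Euclidean length at least $N'_p-1$. Thus $N'_p=O(N_p)$, and by symmetry $N_p=O(N'_p)$.

Let $h_i$ be a basis of $H\cap\ker\varepsilon$. By Lemma 2, the vectors $(1-T_p)h_i\in H_p$ have length $o(N'_p)$. For large $p$, the same lower bound forces them into $\ker\varepsilon'$. They span $H\cap\ker\varepsilon$ rationally, since $1-T_p$ preserves this group and is injective on it. This proves one inclusion, and symmetry gives the other.

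The common quotient $\bar H=H/(H\cap\ker\varepsilon)$ is isomorphic to $\prod_{q\in F}(1-N_qc_q)\mathbb Z[C]^d$. So it is a nonzero free $\mathbb Z[C]$-module, and likewise a free $\mathbb Z[C']$-module. For all $p\notin F$, including $p_0$,
$$(1-N_pc_p)\bar H=(1-N'_pc'_p)\bar H.\tag{4}$$

**Step 2: norms.** Let $k$ be the rank of $\bar H$ over $\mathbb Z$, and $e$ the order of $c_p$. The index of the left side of (4) is $(N_p^e-1)^{k/e}$. Its $k$-th root lies in $[N_p-1,N_p)$. Hence $N_p=N'_p$.

**Step 3: classes of almost all primes.** By (4), $N_p(c_p-c'_p)\bar H\subseteq(1-N_pc_p)\bar H$. Since $N_p$ is invertible on $\bar H/(1-N_pc_p)\bar H$, we obtain
$$(c_p-c'_p)\bar H\subseteq(1-N_pc_p)\bar H.\tag{5}$$
So $(1-N_pc_p)^{-1}(c_p-c'_p)$ is an integral endomorphism of $\bar H$. Its norm is $O(1/N_p)$, so it vanishes for almost all $p$.

Every class contains infinitely many primes. Therefore $C$ and $C'$ are the same subgroup of $\operatorname{Aut}(\bar H)$. This gives an isomorphism $\Phi$ with $\Phi(c_p)=c'_p$ for almost all $p$. That property determines $\Phi$, so it is independent of $p_0$.

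**Step 4: the class of $p_0$.** Identify $C$ with $C'$ by $\Phi$, and drop the subscript $p_0$. By (5), $c$ and $c'$ have the same image in
$$\mathbb Z[C]/(1-Nc)\cong\bigoplus_{C/\langle c\rangle}\mathbb Z/(N^e-1).$$
The elements of each coset map to $1,N,\dots,N^{e-1}$ in the corresponding summand. These are distinct and nonzero unless $N^e=2$. Hence $c=c'$ or $c=1$. By symmetry, $c=c'$ or $c'=1$. In all cases $c=c'$. Since $p_0$ was arbitrary, Theorem A follows. ∎

*Proof of the Corollary.* Extend $\varphi$ multiplicatively to integral ideals. It preserves norms and classes, which gives 1.

The fields in 2 have the same Euler factors at almost all rational primes. They are therefore arithmetically equivalent, and so have the same degree and Galois closure [Pe, Theorem 1].

In 3, $K'=\mathbb Q$ by 2, and $\varphi$ is the identity. The set $\pm M$ consists of the generators of the integral ideals in $\mathcal I$ of trivial class, so $\pm M=\pm M'$.

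For 4, [CdSLMS, Theorem 10.1] gives a character $\chi$ of $K$ of order three whose L-series belongs to no character of a non-isomorphic number field. If $\chi$ factors through $C$, then $\chi$ and $\chi\circ\Phi^{-1}$ have the same Euler factors at almost all rational primes. By Chebotarev's theorem their inductions to $\mathbb Q$ are isomorphic, so their L-series agree. ∎

## 4. Two fields of degree seven

The fields of Theorem B are known from number field tables; see [KM]. We verify the properties we need. Let $U^+$ be the group of units of norm one, so $R^*=\{\pm1\}\times U^+$.

**Proposition 3.** *The fields $K,K'$ of Theorem B are arithmetically equivalent and not isomorphic. Each satisfies the following conditions.*

- **(F1)** *It has three real places, two complex places, and narrow class number one.*
- **(F2)** *The prime $2$ is inert, and $R^*\to(R/2R)^*$ is onto.*
- **(F3)** *For $0<k<7$, no eigencharacter of $U^+$ on $\Lambda^kR\otimes\overline{\mathbb Q}$ is congruent to $1$ modulo a maximal ideal of $\overline{\mathbb Z}$.*

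*Proof.* Both polynomials are irreducible modulo $2$. Since $\mathbb F_{128}^*$ has prime order $127$, it is generated by the image of the unit $\theta$, respectively $\eta$. This proves (F2).

*Arithmetic equivalence.* Over $K'$ we have $f=h_3h_4$, where
$$h_3=X^3-(\eta^6-2\eta^5+2\eta^3-1)X^2+(\eta^2-\eta-1)X+(\eta-1)^{-1},$$
$$\begin{aligned}h_4={}&X^4+(\eta^6-2\eta^5+2\eta^3-2)X^3\\&-(\eta^6-3\eta^5+\eta^4+4\eta^3-3\eta^2-\eta+1)X^2\\&-(\eta^4-3\eta^3+2\eta^2+2\eta-2)X+\eta-1.\end{aligned}$$
So the rational permutation representations of $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ on the roots of $f$ and $g$ share a nontrivial constituent. Each is the sum of the trivial representation and a six-dimensional one. The latter is irreducible over $\mathbb Q$, because a $7$-cycle acts irreducibly. The representations are therefore isomorphic, and $\zeta_K=\zeta_{K'}$.

*Non-isomorphism.* The simple roots $4\bmod7$ and $-2\bmod13$ of $g$ give embeddings of $K'$ in $\mathbb Q_7$ and $\mathbb Q_{13}$. The only root of $f$ modulo $7$ is $4$, and there $h_3(4)\equiv5$. The only root of $f$ modulo $13$ is $7$, and there $h_4(7)\equiv4$. So neither $h_3$ nor $h_4$ has a root in $K'$.

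*(F1).* Both polynomials have discriminant $13^2109^2$. Their real roots are approximately $-0.808,\ 1.294,\ 1.787$ and $-1.142,\ 0.479,\ 1.535$. The following table of norms supplies units.

| $x$ | $N(-x)$ | $N(1-x)$ | $N(-1-x)$ | $N(x^2-x-1)$ |
|---|---|---|---|---|
| $\theta$ | $1$ | $1$ | $-1$ | $-1$ |
| $\eta$ | $1$ | $-1$ | $1$ | $1$ |

The units $-1,\theta,\theta^2-\theta-1$ generate all sign patterns, as do $-1,\eta,\eta-1$. It remains to show that the class numbers are one.

The fields have the same discriminant $\Delta$ [Pe], and the Minkowski bound is less than $\sqrt\Delta/100$. If $\mathbb Z[\theta]$ is not maximal, this is less than $2$ and we are done. Otherwise it is less than $15$. Reducing $f$ modulo the primes up to $13$ shows that $K$, and hence $K'$, has exactly three prime ideals of norm below $15$. Their norms are $7,11,13$. They are principal, because $\theta^2-2,\ \theta-2,\ 2\theta-1$ have absolute norms $7,11,91$, and $2\eta-1,\ \eta^2+\eta-1,\ \eta^3-\eta^2-1$ have absolute norms $7,11,13$.

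*(F3).* Suppose a set $\mathcal E$ of $k$ embeddings satisfies $\prod_{\tau\in\mathcal E}\tau(u)\equiv1\pmod\lambda$ for all $u\in U^+$. Passing to the complement if necessary, assume $1\le k\le3$. Since $N(u)u\in U^+$ for every unit $u$, we have
$$\prod_{\tau\in\mathcal E}\tau(u)\equiv N(u)^k\pmod\lambda.\tag{6}$$
Let $x$ be $\theta$ or $\eta$. If $\lambda\mid2$, the conjugates of $x$ reduce to $\xi,\xi^2,\dots,\xi^{64}$, with $\xi$ of order $127$. No nonempty proper subproduct is $1$, contradicting (6).

Suppose $\lambda\nmid2$, and put $h=\prod_{\tau\in\mathcal E}(X-\tau x)\bmod\lambda$. The table and (6) prescribe $h(0)$, $h(1)$, $h(-1)$ and $\operatorname{Res}(X^2-X-1,h)$.

- If $k=1$, then $h=X+1$, contradicting $h(-1)=\pm1$.
- If $k=2$, then the monic quadratic $h-1$ has three distinct roots $0,1,-1$.
- If $k=3$ and $x=\theta$, then $h=X^3-X^2+1$. Its resultant is $1$, but (6) requires $-1$.
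- If $k=3$ and $x=\eta$, then $h=X^3-X^2-2X+1$. Its resultant is $-1$, but (6) requires $1$. ∎

## 5. From cubes of ideals to isomorphisms

For a countable group $H$, let $\mathbf{KK}^H$ be the ∞-categorical localization of separable $H$-C\*-algebras at the $KK^H$-equivalences. By [BEL], it is stable and symmetric monoidal, and its homotopy category is Kasparov's category. Restriction and crossed products descend to it.

For a finite set $S\subset P$, an *$S$-cube* is a functor on the subsets of $S$, ordered by reverse inclusion. Its initial vertex is $S$ and its terminal vertex is $\emptyset$. We restrict a cube to $S_0\subset S$ by keeping the vertices $F\subseteq S_0$. Morphisms of cubes are taken up to homotopy. We use three standard facts.

- A tensor product of arrows indexed by $S$ is an $S$-cube, functorially in the arrows.
- A square commuting up to homotopy gives a morphism of arrows.
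- Call a cube in $\mathbf{KK}$ *finite* if its vertices satisfy the UCT and have finitely generated K-theory. Such a cube is built by finitely many suspensions and cones from the cubes corepresenting $\mathbf X\mapsto K_0(\mathbf X(F))$. In particular, morphism groups between finite cubes are finitely generated.

Let $\mathbf I_S$ be the cube $F\mapsto I_F$.

**Proposition 4.** *Identify $P$ with $P'$ by a bijection, and let $S$ run through an increasing sequence of finite sets exhausting $P$. Suppose there are equivalences $\mathbf I_S\to\mathbf I'_S$ in $\mathbf{KK}$, compatible with restriction and sending $[1_A]$ to $[1_{A'}]$. Then $A\cong A'$.*

*Proof.* For a \*-homomorphism $\gamma:J\to D$, put
$$\operatorname{Cyl}(\gamma)=\{(a,b)\in C_0((0,1],J)\oplus C_0([1,2),D):\gamma(a(1))=b(1)\}.$$
It contains the suspension $\Sigma J=C_0((0,1),J)$ as an ideal. The natural map $\operatorname{Cyl}(\gamma)\to C_0((0,2),D)=\Sigma D$ is a KK-equivalence, because the ideal $C_0((1,2),D)$ has a contractible, semisplit quotient.

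Apply this construction in every direction to an $S$-cube $\mathbf X$ of C\*-algebras. We obtain an algebra $\operatorname{Cyl}_S(\mathbf X)$ with one ideal for each $p\in S$, that is, an algebra over the space $2^S$. The intersection of the ideals indexed by $F$ is naturally KK-equivalent to $\Sigma^{|S|}\mathbf X(F)$.

Dadarlat and Meyer [DM] prove that a class in E-theory over a second countable space is invertible if it is invertible on every open set. By Mayer–Vietoris, $\operatorname{Cyl}_S$ therefore sends vertexwise KK-equivalences to $E(2^S)$-equivalences.

Separable C\*-algebras with KK-equivalences form a category of fibrant objects [Uu]. For such a category, localization commutes with taking diagrams over a finite poset [Ci, Theorem 7.6.17]. So $\operatorname{Cyl}_S$ descends to a functor from the homotopy category of $S$-cubes in $\mathbf{KK}$ to $E(2^S)$.

For $S\subset S_1$, there is a natural map over $2^S$,
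$$\operatorname{Cyl}_{S_1}(\mathbf X)\to\Sigma^{|S_1\setminus S|}\operatorname{Cyl}_S(\mathbf X|_S).$$
For the cubes of ideals, these maps commute with the natural $E(2^S)$-equivalences $\operatorname{Cyl}_S(\mathbf I_S)\to\Sigma^{|S|}A$. After desuspending, the hypothesis thus gives compatible invertible classes in $E(2^S;A,A')$.

By the approximation theorem of [DM], the map
$$E(2^P;A,A')\to\varprojlim_S E(2^S;A,A')$$
is onto. A lift of our family is invertible on every finite union of basic open sets. By continuity of K-theory and the UCT, it is invertible on every open set, and hence invertible.

For separable nuclear algebras with primitive ideal space $2^P$, the theories $E(2^P)$ and $KK(2^P)$ agree [Ga1]. Both algebras are $\mathcal O_\infty$-stable [BL1, Theorem 3.1]. By Kirchberg's classification theorem, in the unital form [Ga2, Theorem G], a unit-preserving $KK(2^P)$-equivalence between such algebras implies that they are isomorphic. ∎

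## 6. Proof of Theorem B

Let $K$ be either field, with $M=R^\times$. Then $\mathcal G=K\rtimes K^*$, $\mu=\{\pm1\}$ and $U^+\cong\mathbb Z^4$. Write $2$ for the prime $2R$, and call the other primes odd.

Put $\pi_2=2$. For odd $p$, choose a totally positive generator $\pi_p\equiv1\pmod2$. This is possible by (F1) and (F2), since the sign group and $(R/2R)^*$ have coprime orders.

Let $\mathcal R=\mathbb Z[\sigma]/(\sigma^2-1)$ be the representation ring of $\mu$. It acts on $\mathbf{KK}^{\mathcal G}$ through the character $(b,a)\mapsto\operatorname{sign}N(a)$. Put $\rho=1+\sigma$, so $\rho^2=2\rho$. After inverting $2$, an $\mathcal R$-module splits into a *plus part*, where $\rho=2$, and a *minus part*, where $\rho=0$. Inverting $\rho$ retains the plus part.

Put $t_2=64\rho$, and $t_p=1+\frac{N(p)-1}{2}\rho$ for odd $p$. Define the model cube
$$\mathbf B_S=\mathbf C_S\rtimes\mu,\qquad \mathbf C_S=\bigotimes_{p\in S}\big(\mathbb C\xrightarrow{1-t_p}\mathbb C\big)\ \text{ in }\mathbf{KK}^\mu.$$
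It depends only on the norms of the primes. We will split an elementary summand off $\mathbf I_S$, and identify the rest with a sum of copies of $\mathbf B_S$ and its suspension.

### 6.1. A splitting

Continuously deforming an affine action of a countable amenable group on $\mathbb R^m$ does not change the equivariant KK-class of $C_0(\mathbb R^m)$. Indeed, the evaluation maps of the deformation are equivalences for all finite subgroups, and this suffices by [HK, MN].

We bring in the infinite places, as in [CL]. Put $K_\infty=K\otimes\mathbb R$, and let $\mathcal G$ act on $K_\infty\times K_\infty$ by $(b,a)(y,y')=(ay,ay'+b)$. Scale the translations to zero, and deform $a$ to $a/|a|$ at each place. The result is a unitary action on $K_\infty\otimes_{\mathbb R}\mathbb C$. By Bott periodicity,
$$C_0(K_\infty\times K_\infty)\simeq\mathbb C\quad\text{in }\mathbf{KK}^{\mathcal G}.$$

The translation group $K$ acts freely and properly on $K_\infty\times\Omega_F$. Let $Z_F$ be the quotient, and put $\mathbb T=K_\infty/R$. Tensoring with the Bott equivalence and using Morita equivalence gives, naturally in $F$,
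$$I_F\simeq C_0(K_\infty\times Z_F)\rtimes K^*,\qquad V=K_*(C_0(K_\infty\times\mathbb T)\rtimes U).\tag{7}$$

Let $\Omega^0_F\subset\Omega_F$ consist of the families of balls containing $0$. Replacing each ball by the ball about $0$ of the same radius defines a $K^*$-map $Z_F\to\Omega_F^0$. It is proper, since $K$ is cocompact in its adele ring. It has the equivariant section $\omega\mapsto[0,\omega]$. We therefore have splittings, compatible with restriction,
$$\mathbf I_S\simeq\mathbf W_S\oplus\mathbf Y_S,\qquad \mathbf W_S(F)=C_0(K_\infty\times\Omega_F^0)\rtimes K^*.$$
Since the $\pi_p$ are totally positive, their action on $K_\infty$ deforms to the trivial action. Hence, naturally in $F$,
$$\mathbf W_S(F)\simeq(C_0(K_\infty)\rtimes U)\otimes(C_0(\Omega_F^0)\rtimes\mathbb Z^{(P)}).\tag{8}$$
The second factor depends only on $F$ and the set $P$, because the balls about $0$ in $K_p$ are indexed by $\mathbb Z\cup\{\infty\}$.

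In (7), $\kappa_F$ is pullback along the projection to $\mathbb T$ from the compact open set $(K_\infty\times E_R^F)/R\subset Z_F$. The retraction of $Z_F$ preserves this set and its complement, and covers the constant map $\mathbb T\to\{0\}$. So the splitting induces the same decomposition of $\mathcal R$-modules
$$V=V_W\oplus V_Y$$
at every vertex. Here $V_W=K_*(C_0(K_\infty)\rtimes U)$, and $V_Y$ is the kernel of restriction to $0\in\mathbb T$. Each $T_p$ preserves both summands.

### 6.2. The K-groups

For $x\in\{0,\frac12\}$, let $U_x=\{u\in U:(u-1)x\in R\}\cong\mu\times\mathbb Z^4$. Embed it in $R\rtimes U$ as the stabilizer of $x$. This induces
$$j_x:K_*(C^*(U_x))\to V.$$
The source is a free $\mathcal R$-module of rank $8$ in each degree.

**Lemma 5.**

(a) *The map $j_0$ is an isomorphism after inverting $\rho$. The images of $j_0$ and $j_{1/2}$ generate $V/V_W$.*

(b) *In each degree, $V_W\cong\mathbb Z^8$ and $V_Y\cong\mathcal R^8$. There is a homogeneous basis $(e_i)$ of $V_Y$ with $[1_A]=\rho e_1$.*

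(c) *For a nonzero ideal $\mathfrak a\subseteq R$, the inclusion $C^*(\mathfrak a\rtimes U)\subset C^*(R\rtimes U)$ is an isomorphism on K-theory after inverting $\rho$. If $\mathfrak a$ is prime to $2$, it is an isomorphism integrally.*

(d) *On $V_Y$ we have $T_2=t_2$.*

*Proof.* We use the spectral sequence $H_*(U^+,K_*(D))\Rightarrow K_*(D\rtimes U^+)$. The homology of a $U^+$-lattice is killed both by the augmentation ideal and by the annihilator of the lattice. It therefore vanishes locally at a rational prime $\ell$, unless some eigencharacter is congruent to $1$ modulo a prime above $\ell$. By (F3), $\Lambda^k\mathfrak a$ has zero homology for $0<k<7$.

Put $E=K_*(C^*(R\rtimes\mu))=K_\mu^*(\widehat R)$.

*Away from $2$.* By the localization theorem, the plus and minus parts of $E[\frac12]$ are
$$K^*(\widehat R)^\mu[\tfrac12]=\Lambda^{\rm even}R[\tfrac12]\quad\text{and}\quad K^*(\widehat R[2])[\tfrac12]\cong\mathbb Z[\tfrac12][\tfrac12R/R].\tag{9}$$
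The last identification is the Fourier transform. Its basis comes from the order-two subgroups of $R\rtimes\mu$ fixing the points of $\frac12R$.

On plus parts, $C^*(\mu)\to C^*(R\rtimes\mu)$ induces the inclusion of $\Lambda^0$. Hence $j_0$ is an isomorphism on plus parts. On minus parts, the equivariant map
$$C_0(\tfrac12R)\rtimes(R\rtimes\mu)\to\mathcal K(\ell^2(\tfrac12R))\rtimes(R\rtimes\mu)\simeq C^*(R\rtimes\mu)$$
induces an isomorphism. By (F2), $R\rtimes U$ has two orbits on $\frac12R$. Taking the crossed product by $U^+$ thus shows that $j_0\oplus j_{1/2}$ is an isomorphism on minus parts.

So $V[\frac12]$ is torsion-free, has rank $24$ in each degree, and is generated by the images of the $j_x$.

*At $2$.* As in (7), $E=K^*_\mu(K_\infty\times\mathbb T)$. Write $\mathbb T$ as a product of seven circles, and split each circle at its fixed point $\frac12$. This gives
$$E=\bigoplus_{J\subseteq\{1,\dots,7\}}K_\mu^*(\mathbb R^{7+|J|}),$$
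with $\mu$ acting by $\pm1$. Each summand lies in even degree. It is $\mathcal R$ when $7+|J|$ is even, and $\mathcal R/\rho\cong\mathbb Z$ otherwise.

The summand for $J=\emptyset$ is the image of $K_\mu^*(K_\infty)$. The summand for the full set $J$ is the image of $K_*(C^*(\mu))$. The group $U^+$ acts trivially on both; for the first, this holds because restriction to the origin is injective. Their sum has rank three, which by (9) is the multiplicity of the trivial character in $E$.

The quotient of $E$ by this sum is therefore a lattice whose eigencharacters either occur in $\Lambda^2R,\Lambda^4R,\Lambda^6R$ or have order $127$. Its homology vanishes locally at $2$. Consequently
$$V_W\oplus K_*(C^*(U))\to V\tag{10}$$
is an isomorphism locally at $2$. This completes (a).

*Proof of (b).* The module $V_Y$ is free of rank $8$ in each degree locally at $2$, and it is torsion-free away from $2$. So it is projective over $\mathcal R$. It is then free, since finitely generated projective $\mathbb Z[\mathbb Z/2]$-modules are free.

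It follows that $V_W$ has rank $24-16=8$ in each degree. Its spectral sequence starts from $H_*(\mathbb Z^4,\mathbb Z)$, which is free of total rank $16$, so it degenerates. Thus $V_W$ is free abelian, and $\rho V_W=0$.

Now $[1_A]=\rho j_0(1)\in\rho V_Y$. This element is indivisible, because the trivial representation of $R\rtimes U$ sends it to $1$. A change of basis in $GL_8(\mathbb Z)$ gives $[1_A]=\rho e_1$.

*Proof of (c).* The decomposition (9) is natural in the lattice. The inclusion is an isomorphism on $\Lambda^0$, and on minus parts if $\mathfrak a$ is prime to $2$. This proves both assertions away from $2$.

Let $\mathfrak a$ be prime to $2$, and let $q:\widehat R\to\widehat{\mathfrak a}$ be the dual covering. On $E$, the operator $q^*q_*$ is the sum of the translations by $\ker q$. The nonzero elements of $\ker q$ form pairs $\pm y$. Each pair contributes $\rho$, because translations are nonequivariantly homotopic to the identity. Hence
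$$q^*q_*=1+\tfrac{N(\mathfrak a)-1}{2}\rho,$$
which is a unit locally at $2$. So $q^*$ is onto locally at $2$, and hence bijective there, as its source and target are free of the same rank. The spectral sequence finishes the proof.

*Proof of (d).* We may work rationally. On the plus part only $j=0$ occurs in (3), so $T_2=128$. In (7), $T_2$ is pullback by multiplication by $2$, which sends $\mathbb T[2]$ to $0$. The minus part is detected by restriction to $K_\infty\times\mathbb T[2]$, by the localization theorem. So $T_2$ vanishes on the minus part of $V_Y$. ∎

### 6.3. Identifying the finite cubes

Fix a finite set $S$ containing $2$. Call a homogeneous element $v\in V_Y$ *realizable* if some morphism $\mathbf B_S\to\mathbf Y_S$, of the degree of $v$, induces $a\mapsto av$ on K-theory at every vertex. The realizable elements of each degree form an $\mathcal R$-submodule.

**Proposition 6.** *Every homogeneous element of $V_Y$ is realizable.*

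*Proof.* **Step 1: enlarging the diagonal.** By (1), the families $(1_{v^\downarrow})$ give morphisms from the arrows $1-\beta_p$ to the inclusions $C_0(\mathcal V_p)\subset C_0(\Omega_p)$. Tensoring them and using Lemma 1 identifies $\mathbf I_S$ with
$$\mathbf D=\Big(\bigotimes_{p\in S}\big(C_0(\mathcal V_p)\xrightarrow{1-\beta_p}C_0(\mathcal V_p)\big)\otimes C_0(\mathcal V^S)\Big)\rtimes\mathcal G.$$
Here $\mathcal V^S$ consists of the coordinates of $\mathcal V$ outside $S$.

Every ball is a child of exactly one ball. So there is an equivariant diagonal inclusion
$$\iota_p:C_0(\mathcal V_p)\to\bigoplus_{v\in\mathcal V_p}\operatorname{End}\big(\ell^2(\text{children of }v)\big).$$
Replace each arrow $1-\beta_p$ in $\mathbf D$ by $\iota_p(1-\beta_p)$. This gives a cube $\widetilde{\mathbf D}$ and a morphism $\iota:\mathbf D\to\widetilde{\mathbf D}$.

Up to Morita equivalence, $\iota$ at the vertex $F$ is the inclusion $C^*(\mathfrak a\rtimes U)\subset C^*(R\rtimes U)$ with $\mathfrak a=\prod_{p\in S\setminus F}p$. Use a superscript $\circ$ for the face $\{F:2\in F\}$ of a cube. By Lemma 5(c):

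- $\iota$ is a vertexwise K-isomorphism after inverting $\rho$;
- $\mathbf D^\circ\to\widetilde{\mathbf D}^\circ$ is an equivalence.

**Step 2: maps from the model.** Put $S_0=S$ and $S_{1/2}=S\setminus\{2\}$. For $x\in\{0,\frac12\}$, let $H_x\subset\mathcal G$ consist of the maps
$$y\mapsto x+a(y-x),\qquad a\in U_x\times\langle\pi_p:p\in S_x\rangle.$$
This group fixes the ball $R_p$ for $p\notin S_x$. For $p\in S_x$, it permutes the balls $x+p^kR_p$, $k\in\mathbb Z$, transitively. Let $i_p:C_0(\mathbb Z)\to C_0(\mathcal V_p)$ be the corresponding inclusion, and $s$ the shift $\delta_k\mapsto\delta_{k+1}$.

Put $\tilde t_p=t_p$ for odd $p$, and $\tilde t_2=128$. We claim that
$$\iota_p\beta_pi_p=\tilde t_p\,\iota_pi_ps\quad\text{in }KK^{H_x}.\tag{11}$$
By (2), it suffices to compare the images of $\delta_0$, equivariantly for its stabilizer. The image under $\iota_p\beta_pi_p$ is the identity of $\operatorname{End}(\ell^2(R/p))$. The image under $\iota_pi_ps$ is the projection onto an invariant vector in the same block. So their classes differ by the factor $[\ell^2(R/p)]$.

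The stabilizer is the product of $\mu$ and a free abelian group. Each of its characters is therefore homotopic to $1$ or $\sigma$, according to its value at $-1$. The element $-1$ has exactly one fixed point in $R/p$ for odd $p$, and acts trivially for $p=2$. Thus $[\ell^2(R/p)]=\tilde t_p$, proving (11).

By (11), the pair $(i_p,\iota_pi_p)$ gives a morphism from the arrow $1-\tilde t_ps$ to the arrow $\iota_p(1-\beta_p)$. Tensor these over $p\in S_x$, using the fixed balls at the other primes. Then take crossed products by $H_x$ and include them in the crossed products by $\mathcal G$. Under $C_0(\mathbb Z)\rtimes\mathbb Z\simeq\mathbb C$, the shift becomes the identity.

Let $\widetilde{\mathbf B}_S$ be the model cube formed with the $\tilde t_p$. Its face $\widetilde{\mathbf B}_S^\circ$ is $\mathbf B_S^\circ$. We have obtained morphisms
$$C^*(\mathbb Z^4)\otimes\widetilde{\mathbf B}_S\to\widetilde{\mathbf D}\quad(x=0),\qquad C^*(\mathbb Z^4)\otimes\mathbf B_S^\circ\to\widetilde{\mathbf D}^\circ\quad(x=0,\tfrac12),\tag{12}$$
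which induce $\iota_*j_x$ at every vertex.

**Step 3: $(1-t_2)V_Y$ is realizable.** Let $v$ lie in the image of some $j_x$. By (12) and Step 1, there is a morphism $\alpha:\mathbf B_S^\circ\to\mathbf D^\circ$ inducing $a\mapsto av$.

View $\mathbf B_S$ as the arrow $1-t_2$ on $\mathbf B_S^\circ$, and $\mathbf D$ as the arrow $1-\beta_2$ on $\mathbf D^\circ$. The pair
$$\big(\alpha\circ(1-t_2),\ (1-\beta_2)\circ\alpha\big)$$
gives a morphism between these arrows. By Lemma 5(d), its projection to $\mathbf Y_S$ realizes $1-t_2$ times the $V_Y$-component of $v$. These components generate $V_Y$ by Lemma 5(a).

**Step 4: for each $v$, some $\rho^kv$ is realizable.** By Lemma 5(a), we may assume that $v$ is the $V_Y$-component of an element $w$ in the image of $j_0$. By (12), there is a morphism $\widetilde{\mathbf B}_S\to\widetilde{\mathbf D}$ inducing $a\mapsto\iota_*(aw)$.

The cone of $\iota$ carries an action of $\rho$, and the K-theory of its vertices is killed by a power of $\rho$. Since $\widetilde{\mathbf B}_S$ is finite, some power of $\rho$ times our morphism lifts to $\mathbf D$. After multiplying by a further power, the lift induces $a\mapsto\rho^kaw$ at every vertex.

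Finally, $\rho t_2=\rho\tilde t_2$, so multiplication by $\rho$ gives a morphism $\mathbf B_S\to\widetilde{\mathbf B}_S$. Composing and projecting to $\mathbf Y_S$ realizes $\rho^{k+1}v$.

The elements $1-t_2=1-64\rho$ and $\rho^{k+1}$ generate the unit ideal of $\mathcal R$. Steps 3 and 4 therefore show that $v$ is realizable. ∎

Realizing the basis $(e_i)$ gives an equivalence
$$\mathbf B_S^{\oplus8}\oplus(\Sigma\mathbf B_S)^{\oplus8}\simeq\mathbf Y_S.\tag{13}$$

### 6.4. Compatibility as $S$ grows

Call a morphism of cubes a *ghost* if it vanishes on K-theory at every vertex.

**Lemma 7.** *Every ghost endomorphism of $\mathbf B_S$, of either degree, has a nonzero integer multiple that extends to a ghost endomorphism of $\mathbf B_{S'}$ for all finite $S'\supset S$.*

*Proof.* Rationalize the mapping spectra and split idempotents. Then $\rho/2$ splits the unit of $\mathbf{KK}^\mu$ into two summands. The crossed product functor sends each to $\mathbb C$, and is an isomorphism on the graded endomorphism ring of each. Accordingly $\mathbf C_S=\mathbf C_+\oplus\mathbf C_-$ and $\mathbf B_S=\mathbf B_+\oplus\mathbf B_-$, and every endomorphism of $\mathbf B_\pm$ comes from one of $\mathbf C_\pm$.

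The edges of $\mathbf B_+$ are the invertible scalars $1-N(p)$. So a morphism out of $\mathbf B_+$ is determined at the initial vertex, and a morphism into $\mathbf B_+$ at the terminal vertex. Rationally, both are detected by K-theory. A ghost therefore has no components between $\mathbf B_+$ and $\mathbf B_-$, and so comes rationally from $\mathbf C_S$.

Thus a nonzero multiple of the ghost is the crossed product of an endomorphism $\gamma$ of $\mathbf C_S$. The crossed product of $\gamma\otimes\mathrm{id}_{\mathbf C_{S'\setminus S}}$ is the required extension. It is a ghost, since its value at $F$ is its value at $F\cap S$. ∎

*End of the proof of Theorem B.* By Proposition 3, we may identify $P$ with $P'$ by a norm-preserving bijection. The two fields then have the same model cubes. Let $\psi:V_Y\to V'_Y$ be the $\mathcal R$-linear map matching the bases of Lemma 5(b). It sends $[1_A]$ to $[1_{A'}]$.

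Let $\Psi_S$ be the set of morphisms $\mathbf Y_S\to\mathbf Y'_S$ inducing $\psi$ at every vertex. Its elements are equivalences, and it is nonempty by (13).

Let $\mathcal N_S$ be the finitely generated group of ghost endomorphisms of $\mathbf Y_S$. For $S'\supset S$, let $\mathcal N_{S',S}$ be the image of $\mathcal N_{S'}$ in $\mathcal N_S$. By (13) for $S'$, the index $[\mathcal N_S:\mathcal N_{S',S}]$ can be computed in the model. By Lemma 7, it is bounded independently of $S'$. The decreasing groups $\mathcal N_{S',S}$ therefore stabilize.

For any $h\in\Psi_{S'}$, the image of $\Psi_{S'}$ in $\Psi_S$ is $h|_S\circ(1+\mathcal N_{S',S})$. So these images stabilize too. Along an exhausting sequence of sets $S$, the nonempty sets $\Psi_S$ thus satisfy the Mittag-Leffler condition, and their inverse limit is nonempty. This gives compatible equivalences $\mathbf Y_S\simeq\mathbf Y'_S$.

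By Lemma 5(b) and the UCT, $C_0(K_\infty)\rtimes U$ and $C_0(K'_\infty)\rtimes U'$ are KK-equivalent. By (8), this gives compatible equivalences $\mathbf W_S\simeq\mathbf W'_S$.

The direct sums are compatible equivalences $\mathbf I_S\simeq\mathbf I'_S$ preserving the unit class. Proposition 4 gives $A\cong A'$, while $K\not\cong K'$ by Proposition 3. ∎
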